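\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
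\title[Coinvariants in higher rank]{Spaces of coinvariants in higher rank\\ and matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Kedem, Loktev, Miwa and Mukhin proved that certain spaces of coinvariants of integrable $\widehat{\fsl}_2$-modules, attached to points of a line, keep their Verlinde dimensions when the points collide. We show that the same statement is true for $\fsl_3$, and false at every level for all other simple Lie algebras of rank at least two. We also extend their theorem to $\fsl_n$ for all $n$, by proving a Verlinde formula for the coinvariants with respect to the traceless part of any right ideal of finite codimension in $\Mat_n(\C[t])$. This includes all congruence subalgebras. The proofs use the normality of a variety built from matrix pencils.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g=\n_+\oplus\h\oplus\n_-$ be a complex simple Lie algebra, and $L_{k,\lambda}$ the irreducible integrable $\widehat\g$-module of level $k\ge1$ and highest weight $\lambda$. Our convention is that $\n_+$ and $\g\otimes t^{-1}\C[t^{-1}]$ kill the highest weight vector. For monic polynomials $P,Q$ of degrees $M,N$, the subspaces $P\n_+[t]$ and $Q\n_-[t]$ generate the subalgebra
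$$
\fa(P,Q)=P\n_+[t]\oplus PQ\,\h[t]\oplus Q\n_-[t]\subset\g[t].
$$
We put $\fa^{(M,N)}=\fa(t^M,t^N)$. Let $\{\pi_\lambda\}$ be the standard basis of the Verlinde algebra of level $k$. We record the dimensions of the coinvariants of a subalgebra $\fa\subset\g[t]$ in the element
$$
[\fa]=\sum_\lambda\dim\bigl(L_{k,\lambda}/\fa L_{k,\lambda}\bigr)\,\pi_\lambda .
$$

If $PQ$ has simple zeros, the Verlinde rule gives
\begin{equation}\label{one}
[\fa(P,Q)]=\Bigl(\sum_\lambda\pi_\lambda\Bigr)^{M+N}.
\end{equation}
The main theorem of \cite{FKLMM2} says that for $\g=\fsl_2$ this formula survives any collision of zeros. This paper contains two results in higher rank.

The first (Theorem \ref{MAIN}) is that \emph{\eqref{one} holds for all $P,Q$ if and only if $\g$ is $\fsl_2$ or $\fsl_3$.} For any other $\g$ it fails for $\fa^{(M,N)}$ whenever $k,M,N\ge1$.

The second (Theorem \ref{SLN}) is a generalization valid in every rank. Let $\g=\fsl_n$ and let $\Phi$ be any polynomial $n\times n$ matrix with $\det\Phi\ne0$. Put $\fa(\Phi)=\fsl_n[t]\cap\Phi\Mat_n(\C[t])$. Then
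\begin{equation}\label{two}
[\fa(\Phi)]=\Bigl(\sum_\lambda\dim V_\lambda\cdot\pi_\lambda\Bigr)^{N}
\Bigl(\sum_{j=0}^k\pi_{j\omega_1}\Bigr)^{\deg\det\Phi-nN},
\end{equation}
where $N$ is the degree of the greatest common divisor of the entries of $\Phi$, and $V_\lambda$ is the irreducible $\g$-module of highest weight $\lambda$. For $n=2$ and $\Phi=\diag(t^m,1)$ this is the theorem of \cite{FKLMM2}, up to an automorphism of $\widehat{\fsl}_2$.

For scalar $\Phi$, formula \eqref{two} concerns the congruence subalgebras $P\g[t]$. It was known for $n=2$ \cite{FKLMM1}. For general $n$, the coefficient of $\pi_0$ in the case $P=t^2$ was found by Feigin, Feigin and Littelmann \cite{FFL}, who showed that Zhu's algebra and the $C_2$-algebra have the same dimension. The corresponding statement is false for $E_8$ \cite{GG}. E.~Feigin \cite{F} asked whether, for classical $\g$, arbitrary collisions and weights can be allowed. Formula \eqref{two} answers this in type $A$.

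The Verlinde numbers are lower bounds by a standard deformation argument. In \cite{FKLMM2} the upper bound is obtained from monomial spanning sets. We construct no bases. Instead we show that every linear functional on the coinvariants at coinciding points can be deformed to distinct points. To do so we realize these functionals as semi-invariant functions on an open subset of an affine variety. A dimension count shows that the variety is normal and that the complement of the subset has codimension at least two. The functions therefore extend to polynomials on the ambient vector space, and these can be evaluated at nearby configurations.

Two ideas are borrowed. The realization by semi-invariants is an elementary genus zero form of the identification of conformal blocks with generalized theta functions \cite{BL}. Passing to a normal complete intersection and then taking invariants of a reductive group is the method of Kraft and Procesi \cite{KP}; see also \cite{B} for related module varieties.

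Section 2 collects the facts that we use. Section 3 relates coinvariants to pencils, and Section 4 proves the extension theorem. The two main theorems are proved in Section 5. Section 6 gives a consequence of \eqref{two} and discusses the case $MN=0$, part of which we leave open. The dimension estimates are in the Appendix.

\section{Preliminaries}
\subsection{Spaces of coinvariants}
Let $\theta$ be the highest root and $\Lambda_k$ the set of dominant weights $\lambda$ with $\lambda(\theta^\vee)\le k$. The Verlinde algebra has basis $\{\pi_\lambda\}_{\lambda\in\Lambda_k}$, unit $\pi_0$ and non-negative structure constants. The coefficient of $\pi_0$ in $\pi_\lambda\pi_\mu$ is $\delta_{\lambda,\mu^*}$. Inequalities between its elements are meant coefficientwise. We write
$$
\Sigma=\sum_{\lambda\in\Lambda_k}\pi_\lambda,\qquad
\varrho=\sum_{\lambda\in\Lambda_k}\dim V_\lambda\cdot\pi_\lambda,\qquad
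\sigma=\sum_{j=0}^k\pi_{j\omega_1},
$$
the last only for $\g=\fsl_n$. Let $\fa|_z$ be the image of a subalgebra $\fa$ under $x(t)\mapsto x(t-z)$.

\begin{theorem}[{\cite[Proposition 2.1, Lemma 2.8, Theorem 2.9]{FJKLM}}]\label{mult}
Let $\fa_1,\dots,\fa_m$ be graded subalgebras of $\g[t]$ containing $t^e\g[t]$ for some $e$, and let $z_1,\dots,z_m\in\C$ be distinct. Then the coinvariants of $\fa=\bigcap_i\fa_i|_{z_i}$ are finite-dimensional, and $[\fa]=\prod_i[\fa_i]$.
\end{theorem}

For a subalgebra $\fs\subset\g$, the coinvariants of $\fs+t\g[t]$ in $L_{k,\lambda}$ are $V_\lambda/\fs V_\lambda$. Hence $[\fs+t\g[t]]$ equals $\Sigma$ if $\fs$ is conjugate to $\n_+$, and $\varrho$ if $\fs=0$. It equals $\sigma$ if $\fs\subset\fsl_n$ consists of the matrices in which one given row is zero, because the regular functions on the orbit of a nonzero row vector form the module $\bigoplus_jV_{j\omega_1}$.

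\subsection{A deformation argument}
Let $\gr\fa$ be the span of the top degree terms of the elements of $\fa$.

\begin{lemma}[{\cite{FKLMM1}}]\label{deform}
We have $[\fa]\le[\gr\fa]$.
\end{lemma}
\begin{proof}
The span of the top degree terms of the elements of $\fa L_{k,\lambda}$ contains $(\gr\fa)L_{k,\lambda}$.
\end{proof}

From here to the end of Section \ref{secsl3} we take $\g=\fsl_n$ and $G=SL_n$, $n\ge2$, with $\n_+$ upper triangular. Let $\fb$ consist of the $x\in\g[t]$ such that the first $n-1$ rows of $x(1)$ vanish. This extra condition at $t=1$ allows us to work with $L_{k,0}$ alone.

\begin{lemma}\label{vacuum}
Let $\fa$ be as in Theorem \ref{mult} with all $z_i\ne1$, and let $\fa_0=\gr\fa$. If
\begin{equation}\label{need}
\dim L_{k,0}/(\fa_0\cap\fb)L_{k,0}\le\dim L_{k,0}/(\fa\cap\fb)L_{k,0},
\end{equation}
then $[\fa_0]=[\fa]$.
\end{lemma}
\begin{proof}
The two sides of \eqref{need} are the coefficients of $\pi_0$ in $[\fa_0][\fb]$ and $[\fa][\fb]$. All coefficients of $[\fb]$ are positive, since $x(1)\in\n_-$ for $x\in\fb$. As $[\fa_0]-[\fa]\ge0$, this difference vanishes.
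\end{proof}

\subsection{Functions on homogeneous spaces}
For a $\g[t]$-module $V$ put
$$
V^{[k]}=\{w\in V;\ \g w=0,\ (tE_{1n})^{k+1}w=0\}.
$$
These are the defining relations of the cyclic $\g[t]$-module $L_{k,0}$ \cite[Corollary 10.4]{K}, so $V^{[k]}=\Hom_{\g[t]}(L_{k,0},V)$.

Let $A=\C[t]/(R)$ with $R\ne0$. Suppose that $\fa\subset\g[t]$ is the preimage of the Lie algebra of a closed connected subgroup $K\subset G(A)$. We denote by $\cO(\fa)$ the $\g[t]$-module of regular functions on $K\backslash G(A)$, the action being by right translations.

\begin{lemma}\label{frob}
We have $(L_{k,0}/\fa L_{k,0})^*\simeq\cO(\fa)^{[k]}$.
\end{lemma}
\begin{proof}
The module $\bar L=L_{k,0}/R\g[t]L_{k,0}$ is finite-dimensional. The group $G(A)$ is simply connected and has perfect Lie algebra, so it acts rationally on $\bar L$. By Frobenius reciprocity, $\Hom_{G(A)}(\bar L,\cO(\fa))=(\bar L^*)^K$.
\end{proof}

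Let $W$ be a finite-dimensional $\C[t]$-module on which $t$ acts by $X$. We identify $W^n=\Hom_\C(\C^n,W)$ with $\Hom_{\C[t]}(\C[t]^n,W)$. For $\alpha\in W^n$ and a polynomial matrix $\eta=\sum\eta_jt^j$ with $n$ rows, the composition is $\alpha\eta=\sum X^j\alpha\eta_j$. The rule $(gw)(\alpha)=w(\alpha g)$ gives an action of $G(\C[t])$, and of $\g[t]$, on the polynomial ring $\C[W^n]$.

\begin{lemma}\label{orbit}
Let $W$ be an $A$-module generated by $n-1$ elements. The surjections in $W^n$ form one $G(A)$-orbit. Its stabilizers are connected, and its ring of regular functions is $\C[W^n]$.
\end{lemma}
\begin{proof}
We may assume that $A$ is local and $W$ is a sum of $p<n$ nonzero cyclic modules. A map is surjective when its reduction, a complex $p\times n$ matrix, has rank $p$. This fails only in codimension at least two. A surjection lifts to the first $p$ rows of an element of $G(A)$, which gives transitivity. The stabilizer of the standard surjection is an extension of the connected group fixing $p$ rows in $SL_n$ by a unipotent group.
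\end{proof}

We put $U=(\C[t]/(t-1))^{n-1}$ and $\cU=\C[U^n]$. Then $\cU=\cO(\fb)$. If $R(1)\ne0$, Lemma \ref{frob} gives
\begin{equation}\label{aux}
\dim L_{k,0}/(\fa\cap\fb)L_{k,0}=\dim\bigl(\cO(\fa)\otimes\cU\bigr)^{[k]}.
\end{equation}

\section{Matrix pencils}
In this section we identify $\C[W^n]^{[k]}$ with a space of semi-invariants of a reductive group.

\subsection{Orbits of pencils}
Fix $d\ge1$ and put $a=nd$. Let $\cP$ be the vector space of pencils $\psi=\psi'+t\psi''$ of size $(a+n)\times a$. Let $\cP^\circ$ consist of those which have rank $a$ at every point of $\mathbb P^1$, the value at $\infty$ being $\psi''$. Its complement has codimension at least $n\ge2$. The reductive group
$$
\Gamma=\{(g_0,g_1)\in GL_{a+n}\times GL_a;\ \det g_0=\det g_1\}
$$
acts by $\psi\mapsto g_0\psi g_1^{-1}$. Its orbits are those of $GL_{a+n}\times GL_a$, because pairs of equal scalars act trivially. Put $\chi(g_0,g_1)=(\det g_1)^{-1}$.

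A pencil $\psi\in\cP^\circ$ defines a vector bundle of rank $n$ and degree $nd$ on $\mathbb P^1$:
$$
0\to\cO_{\mathbb P^1}(-1)^a\xrightarrow{\psi}\cO_{\mathbb P^1}^{a+n}\to F_\psi\to0 .
$$
Since $\C^{a+n}=H^0(F_\psi)$, the isomorphisms between two such bundles are exactly the elements of $GL_{a+n}\times GL_a$ that carry one pencil to the other. So there are finitely many orbits in $\cP^\circ$. The orbit with splitting type $(d_1,\dots,d_n)$ has codimension
$$
h^0(\End F_\psi)-n^2=h^1(\End F_\psi)=\sum_{i,j}\max(d_i-d_j-1,0).
$$
Thus the orbit $\Omega_0$ of type $(d,\dots,d)$ is open. The only orbit of codimension one is the orbit $\Omega_1$ of type $(d+1,d,\dots,d,d-1)$.

Let $E'\subset E$ be subspaces of $\C[t]^n$ of dimensions $a$ and $a+n$ with $tE'\subset E$, and choose bases in both. They define the pencil $\psi:x\mapsto t[x]-[tx]$, where $x\in E'$ and $[y]$ is the coordinate column of $y\in E$. Let $\eta$ be the polynomial matrix whose columns are the basis vectors of $E$. Suppose that $E'$ and $E$ are spanned by the monomials $t^je_i$ with $j<d_i$ and $j\le d_i$, respectively. Then $\psi\in\cP^\circ$ has type $(d_1,\dots,d_n)$, and the sequence
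\begin{equation}\label{exact}
0\to\C[t]^a\xrightarrow{\psi}\C[t]^{a+n}\xrightarrow{\eta}\C[t]^n\to0
\end{equation}
is exact. Both facts persist when $E',E$ are moved by an element of $G(\C[t])$. We write $\psi_*,\eta_*$ for the matrices given by the monomial bases with all $d_i=d$.

\subsection{Semi-invariants}
For a finite-dimensional $\C[t]$-module $W$ put
$$
Z(W)=\{(\psi,\phi)\in\cP^\circ\times W^{a+n};\ \phi\psi'+X\phi\psi''=0\}.
$$
The cokernel of $\psi$ is a free $\C[t]$-module of rank $n$, so $Z(W)$ is a vector bundle of rank $n\dim W$ over $\cP^\circ$. The group $\Gamma$ acts on it, with $\phi\mapsto\phi g_0^{-1}$. A function $f$ has weight $\chi^k$ if $f(\gamma z)=\chi(\gamma)^kf(z)$ for all $\gamma\in\Gamma$.

\begin{proposition}\label{semi}
The formula $w(\alpha)=f(\psi_*,\alpha\eta_*)$ identifies the regular functions $f$ of weight $\chi^k$ on $Z(W)$ with the elements $w\in\C[W^n]^{[k]}$.
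\end{proposition}
\begin{proof}
By \eqref{exact}, the fibre over $\psi_*$ is $\{\alpha\eta_*\}\simeq W^n$. The stabilizer of $\psi_*$ in $GL_{a+n}\times GL_a$ is $GL_n$, acting on $E$ and $E'$ with determinants $\det^{d+1}$ and $\det^d$. So the stabilizer in $\Gamma$ is $G$, and $\chi$ is trivial on it. Hence the functions $f$ of weight $\chi^k$ on the part of $Z(W)$ over $\Omega_0$ correspond to the $G$-invariant polynomials $w$. Such an $f$ is regular on $Z(W)$ if and only if it has no pole over $\Omega_1$.

In the monomial bases replace $t^{d-1}e_n\in E'$ by $\ep t^{d-1}e_n+t^de_1$, and $t^de_n\in E$ by $\ep t^de_n+t^{d+1}e_1$. We obtain matrices $\psi_\ep,\eta_\ep$, polynomial in $\ep\in\C$, with $\psi_0\in\Omega_1$. For $\ep\ne0$ the new subspaces are $u_\ep E'$ and $u_\ep E$, where $u_\ep=1+\ep^{-1}tE_{1n}$. The new bases are obtained from the $u_\ep$-images of the old ones by triangular matrices $g_1^{-1},g_0^{-1}$, both of determinant $\ep$. Therefore $\psi_\ep=g_0\psi_*g_1^{-1}$, $\eta_\ep=u_\ep\eta_*g_0^{-1}$, and
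\begin{equation}\label{curve}
f(\psi_\ep,\alpha\eta_\ep)=\ep^kw(\alpha u_\ep)=\sum_{j\ge0}\frac{\ep^{k-j}}{j!}\bigl((tE_{1n})^jw\bigr)(\alpha).
\end{equation}
If $f$ is regular, this gives $(tE_{1n})^{k+1}w=0$.

Suppose that $f$ has a pole of order $m>0$ over $\Omega_1$, and let $\delta$ be a local equation of $\Omega_1$ at $\psi_0$. The function $\delta^mf$ is regular over a neighbourhood of $\psi_0$. It is not identically zero on the fibre $\{\alpha\eta_0\}$ over $\psi_0$, since $\Gamma$ permutes the fibres over $\Omega_1$ transitively. So \eqref{curve} has a pole at $\ep=0$ for some $\alpha$, and $(tE_{1n})^{k+1}w\ne0$.
\end{proof}

\section{Families of modules}
In this section we vary the action of $t$ on $W$. We give conditions under which the elements of $\C[W^n]^{[k]}$ deform with it.

\subsection{The extension theorem}
Let $\BB$ and $W$ be finite-dimensional vector spaces and $\beta\mapsto X_\beta$ a polynomial map $\BB\to\End W$. Denote by $W_\beta$ the corresponding $\C[t]$-module. For a locally closed subvariety $S\subset\BB$, let $\cF_k(S)$ be the space of regular functions $w$ on $S\times W^n$ such that $w(\beta,\cdot)\in\C[W_\beta^n]^{[k]}$ for every $\beta\in S$.

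Let $S$ be smooth and irreducible, with closure $B$. Consider two conditions.
\begin{itemize}
\item[(C1)] $B$ is Cohen--Macaulay, and $B\setminus S$ has codimension at least two in $B$.
\item[(C2)] For each $r\ge1$, the pairs $(\beta,W')$, where $\beta\in B$ and $W'\subset W_\beta$ is a submodule of codimension $r$, form a variety of dimension at most $\dim B+nr-2$.
\end{itemize}

\begin{theorem}\label{ext}
Under {\rm(C1)} and {\rm(C2)}, the restriction map $\cF_k(\BB)\to\cF_k(S)$ is surjective.
\end{theorem}
\begin{proof}
Put $m=\dim W$ and choose $d$ with $a=nd\ge m^2$. Let $Z\subset B\times\cP\times W^{a+n}$ be the subscheme given by the $ma$ equations
\begin{equation}\label{eqZ}
\phi\psi'+X_\beta\phi\psi''=0 .
\end{equation}
Its open part $Z^\circ$ over $S\times\cP^\circ$ is a vector bundle. It is smooth of dimension $D=\dim B+\dim\cP+mn$. We claim that
\begin{equation}\label{codim}
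\dim(Z\setminus Z^\circ)\le D-2.
\end{equation}

For fixed $(\beta,\psi)$, the solutions $\phi$ of \eqref{eqZ} form a space of dimension $mn+j$. By the trace pairing, $j$ is the dimension of the space of linear maps $\rho:W\to\C^a$ with
\begin{equation}\label{eqY}
\psi'\rho+\psi''\rho X_\beta=0.
\end{equation}
The part of $Z\setminus Z^\circ$ with $j=0$ has dimension at most $D-2$, since the complement of $S\times\cP^\circ$ has codimension at least two. The part with $j>0$ has dimension $mn+\dim Y$, where $Y$ is the variety of solutions $(\beta,\psi,\rho)$ of \eqref{eqY} with $\beta\in B$ and $\rho\ne0$.

To estimate $\dim Y$, we choose $\psi$ last. Let $W'=\ker\rho$ have codimension $r\ge1$. Given $W'$, the map $\rho$ depends on $ar$ parameters. Equation \eqref{eqY} then imposes $(a+n)r'$ independent linear conditions on $\psi$, where $r'$ is the rank of $x\mapsto(\rho x,\rho X_\beta x)$. If $W'$ is a submodule then $r'=r$, and by (C2) this part of $Y$ has dimension at most
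$$
(\dim B+nr-2)+ar+\dim\cP-(a+n)r=\dim B+\dim\cP-2.
$$
Otherwise $r'\ge r+1$, and $W'$ depends on at most $m^2$ parameters. This part has dimension at most
$$
\dim B+m^2+ar+\dim\cP-(a+n)(r+1)\le\dim B+\dim\cP-2.
$$
This proves \eqref{codim}.

It follows that $Z$ has codimension $ma$ in a Cohen--Macaulay variety and is cut out by $ma$ equations. Hence it is Cohen--Macaulay of pure dimension $D$. By \eqref{codim} and Serre's criterion it is normal, and regular functions on $Z^\circ$ extend to $Z$.

Let $w\in\cF_k(S)$. Since $w$ is $G$-invariant, there is a regular function $f$ of weight $\chi^k$ on the part of $Z^\circ$ over $S\times\Omega_0$ with $f(\beta,\psi_*,\alpha\eta_*)=w(\beta,\alpha)$. By Proposition \ref{semi} it has no pole over $\Omega_1$ for any fixed $\beta\in S$. So $f$ is regular on $Z^\circ$, hence on $Z$. Since $Z$ is closed in the vector space $\BB\times\cP\times W^{a+n}$ and $\Gamma$ is reductive, $f$ is the restriction of a polynomial $\tilde f$ of weight $\chi^k$ on that space. Put $\tilde w(\beta,\alpha)=\tilde f(\beta,\psi_*,\alpha\eta_*)$, the product $\alpha\eta_*$ being taken in $W_\beta$. This polynomial extends $w$, and it lies in $\cF_k(\BB)$ by Proposition \ref{semi}.
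\end{proof}

\subsection{Passing to invariants}\label{secinv}
Suppose that a connected reductive group $H$ acts linearly on $\BB$ and $W$, and that $X$ is equivariant. Let $\BB=\BB_1\oplus\Lambda$ be a decomposition into $H$-submodules. For $\beta\in\BB_1$ with stabilizer $H_\beta$ put
$$
\mathcal V_\beta=\C[\Lambda\times W^n]^{H_\beta}.
$$
Here $\g[t]$ acts on each slice $\{\ell\}\times W^n$ through the module $W_{(\beta,\ell)}$.

\begin{corollary}\label{open}
Let $\beta_0\in\BB_1$. Suppose that $S=H\beta_0\times\Lambda$ satisfies {\rm(C1)} and {\rm(C2)}, and that $X$ is nilpotent on its closure $B$. Let $s$ be an integer with $s\le\dim(\mathcal V_{\beta_0}\otimes\cU)^{[k]}$. Then $s\le\dim(\mathcal V_\beta\otimes\cU)^{[k]}$ for all $\beta$ in a Zariski neighbourhood of $\beta_0$.
\end{corollary}
\begin{proof}
Replace $W$ by $W\oplus U$, with $H$ acting trivially on $U$. Over $B$, each submodule is a direct sum of submodules of $W$ and $U$, because the eigenvalues of $t$ differ. Subspaces of codimension $r$ in $U$ depend on at most $(n-2)r$ parameters. Hence (C2) still holds.

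For the enlarged family we have $\cF_k(S)^H=(\mathcal V_{\beta_0}\otimes\cU)^{[k]}$. Take $s$ independent elements of this space. By Theorem \ref{ext} and the reductivity of $H$, they extend to elements of $\cF_k(\BB)^H$. The values of these at $\beta\in\BB_1$ lie in $(\mathcal V_\beta\otimes\cU)^{[k]}$. They depend polynomially on $\beta$ and are independent at $\beta_0$.
\end{proof}

\section{Dimensions of the coinvariants}
In this section we apply Corollary \ref{open} to two families of modules, and then treat the remaining Lie algebras.

\subsection{The subalgebras $\fa(\Phi)$}\label{secsln}
Fix integers $N,m_1,\dots,m_{n-1}\ge0$. Let $\bP=(P,P_1,\dots,P_{n-1})$ be monic polynomials of these degrees, and put $P_n=1$. We write $\bP_0$ for the tuple of powers of $t$, and $\fa(\bP)$ for $\fa(\Phi)$ with $\Phi=\diag(PP_1,\dots,PP_n)$. As a $\C[t]$-module, $\fa(\bP)$ has the basis $PP_iE_{ij}$ $(i\ne j)$, $PP_i(E_{ii}-E_{nn})$ $(i<n)$. Hence $\gr\fa(\bP)=\fa(\bP_0)$. Put
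$$
T=\bigoplus_{i=1}^n\C[t]/(PP_i),\qquad\bar T=T/PT=(\C[t]/(P))^n .
$$
A bar will denote reduction modulo $P$.

Let $W=W_1\oplus W_2$, where $W_1=\C^{(n-1)N}$ and $W_2=\bigoplus_i\C[t]/(P_i)$. Taking remainders identifies $W_2$ with a fixed vector space. Let $H=GL(W_1)$ and $\Lambda=(W_1^*)^n$. Let $\BB_1$ be the space of pairs $(X_1,\bP)$ with $X_1\in\End W_1$, the non-leading coefficients of $\bP$ serving as linear coordinates. Define
$$
X\bigl(x,(y_i)\bigr)=\bigl(X_1x,(ty_i+\ell_i(x))\bigr).
$$

Suppose that $P(X_1)=0$. Then the elements $\ell\in\Lambda$ correspond bijectively to the $\C[t]$-linear maps $\iota:W_1\to\bar T$. Namely, we represent $\iota(x)$ by polynomials of degree less than $N$, and $\ell_i(x)$ is the coefficient of $t^{N-1}$ in $\iota(x)_i$. The map $(x,y)\mapsto(x,\iota(x)+Py)$ is an isomorphism of $\C[t]$-modules
\begin{equation}\label{fibre}
W\simeq W_1\times_{\bar T}T .
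\end{equation}

Let $\beta(\bP)=(X_1,\bP)$, where $X_1$ is the matrix of multiplication by $t$ on $(\C[t]/(P))^{n-1}$. By \eqref{fibre}, $\mathcal V_{\beta(\bP)}$ consists of the $GL_{n-1}(\C[t]/(P))$-invariant functions on
\begin{equation}\label{triples}
\{(\iota,\alpha_1,\alpha_2)\in\Hom_{\C[t]}(W_1,\bar T)\times W_1^n\times T^n;\ \iota\alpha_1=\bar\alpha_2\}.
\end{equation}

\begin{lemma}\label{generic}
If $PP_1\cdots P_{n-1}$ has simple zeros, then $\mathcal V_{\beta(\bP)}\simeq\cO(\fa(\bP))$ as $\g[t]$-modules.
\end{lemma}
\begin{proof}
Both sides are tensor products of evaluation modules over the zeros. At a zero of $P_i$, both factors are the polynomials in one row vector. At a zero of $P$, the factor on the right is $\C[G]$. By the Cauchy formula, the factor on the left is
$$
\C[\Mat_{n\times(n-1)}\times\Mat_{(n-1)\times n}]^{GL_{n-1}}=\bigoplus_\nu V_\nu^*\otimes V_\nu ,
$$
where $\nu$ runs over partitions with fewer than $n$ rows and $G$ acts on the second factor. This is isomorphic to $\C[G]$.
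\end{proof}

\begin{lemma}\label{special}
We have $\dim(\cO(\fa(\bP_0))\otimes\cU)^{[k]}\le\dim(\mathcal V_{\beta(\bP_0)}\otimes\cU)^{[k]}$.
\end{lemma}
\begin{proof}
If $N=0$, both modules equal $\C[T^n]$ by Lemma \ref{orbit}. Let $N>0$. For $c=0,1$ let $Y_c\subset T^n$ be the subscheme given by the $N$ equations $\det\bar\alpha=c$ in $\C[t]/(t^N)$.

Let $A=\C[t]/(t^e)$ with $e$ large. A point of $Y_1$ lifts to a matrix over $A$. Dividing the last row by the determinant gives a lift in $G(A)$. So $Y_1$ is the orbit of the standard surjection, whose stabilizer is unipotent and corresponds to $\fa(\bP_0)$.

By Lemma \ref{det}, $Y_0$ is a reduced and irreducible complete intersection. The top degree terms of the equations of $Y_1$ thus form a regular sequence. So the filtration by polynomial degree, which is $\g[t]$-stable, gives $\gr\C[Y_1]=\C[Y_0]$. In particular $Y_1$ is reduced and $\C[Y_1]=\cO(\fa(\bP_0))$.

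The map $(\iota,\alpha_1,\alpha_2)\mapsto\alpha_2$ sends \eqref{triples} to $Y_0$. Its image contains every $\alpha$ for which $\bar\alpha$ has Smith form $\diag(0,1,\dots,1)$, and these are dense. Hence $\C[Y_0]$ embeds in $\mathcal V_{\beta(\bP_0)}$. It remains to note that the top term of an element of $(\C[Y_1]\otimes\cU)^{[k]}$ lies in $(\C[Y_0]\otimes\cU)^{[k]}$.
\end{proof}

\begin{theorem}\label{SLN}
Let $\g=\fsl_n$, and let $\Phi\in\Mat_n(\C[t])$ with $\det\Phi\ne0$. Let $N$ be the degree of the greatest common divisor of the entries of $\Phi$. Then, for every $k\ge1$,
$$
[\fa(\Phi)]=\varrho^{N}\sigma^{\deg\det\Phi-nN}.
$$
\end{theorem}
\begin{proof}
We begin with $\fa(\bP_0)$. By Lemma \ref{countn}, Corollary \ref{open} applies to $\beta_0=\beta(\bP_0)$. Take for $s$ the left hand side of Lemma \ref{special}, which is finite by \eqref{aux}. Choose $\bP$ such that $\beta(\bP)$ lies in the resulting neighbourhood and $PP_1\cdots P_{n-1}$ has simple zeros different from $1$. Lemma \ref{generic} and \eqref{aux} give \eqref{need} for $\fa=\fa(\bP)$. By Lemma \ref{vacuum} and Theorem \ref{mult},
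$$
[\fa(\bP_0)]=[\fa(\bP)]=\varrho^N\sigma^{m_1+\dots+m_{n-1}}.
$$

The same formula for arbitrary $\bP$ follows by applying Theorem \ref{mult} to the distinct zeros of $PP_1\cdots P_{n-1}$. Finally, the Smith form gives $\fa(\Phi)=g\,\fa(\bP)g^{-1}$, where $g\in G(\C[t])$ and $P$ is the greatest common divisor of the entries of $\Phi$. The element $g$ acts on $L_{k,\lambda}/(\det\Phi)\g[t]L_{k,\lambda}$, as in the proof of Lemma \ref{frob}, and identifies the two spaces of coinvariants.
\end{proof}

\subsection{The subalgebras $\fa(P,Q)$ for $\fsl_3$}\label{secsl3}
Let $n=3$, and let $P,Q$ be monic of degrees $M,N$. Denote by $\fa'(P,Q)$ the algebra of traceless polynomial matrices whose entries are divisible by the corresponding entries of
$$
\begin{pmatrix}PQ&P&PQ\\Q&PQ&PQ\\1&1&PQ\end{pmatrix}.
$$

Give $W(P)=(\C[t]/(P))^2$ the symplectic form whose value on $(x,x')$ is the coefficient of $t^{M-1}$ in the remainder of $x_1x_2'-x_2x_1'$. Multiplication by $t$ is self-adjoint. The vectors $(t^j,0)$, $0\le j<M$, and the dual basis of the second summand identify $W(P)$ with a fixed symplectic space $W_1$. The matrix of $t$ is then polynomial in $P$. In the same way we identify $W(Q)$ with a fixed symplectic space $W_2$.

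Let $\BB=\BB_1$ be the space of quadruples $(X_1,v_1,X_2,v_2)$, where $X_i$ is a self-adjoint operator on $W_i$ and $v_i\in W_i$. Take $\Lambda=0$ and $H=Sp(W_1)\times Sp(W_2)$. On $W=W_1\oplus W_2$ define
\begin{equation}\label{glue}
X(x,y)=\bigl(X_1x+\langle v_2,y\rangle v_1,\ X_2y+\langle v_1,x\rangle v_2\bigr).
\end{equation}
Let $\beta(P,Q)$ be given by multiplication by $t$ and the vector $(1,0)$ in each of $W(P)$ and $W(Q)$.

\begin{lemma}\label{model}
Let $A=\C[t]/(PQ)$ and $\beta=\beta(P,Q)$. For all $P,Q$ we have $W_\beta\simeq A^2$ and $\mathcal V_\beta\simeq\cO(\fa'(P,Q))$.
\end{lemma}
\begin{proof}
Represent $x_2$ and $y_2$ by their remainders, and consider the linear bijection
$$
W\to A^2,\qquad(x,y)\mapsto(x_2+Py_1,\ y_2+Qx_1).
$$
The number $\langle v_1,x\rangle$ is the coefficient of $t^{M-1}$ in $x_2$, so the remainder of $tx_2$ is $tx_2-\langle v_1,x\rangle P$. The analogous statement holds for $y_2$. Hence the bijection turns \eqref{glue} into multiplication by $t$.

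The centralizer of $X_1$ in $Sp(W_1)$ is $SL_2(\C[t]/(P))$, and similarly for $X_2$. So $H_\beta$ consists of the maps $x_1\mapsto x_1+px_2$, $y_1\mapsto y_1+qy_2$, with $p\in\C[t]/(P)$ and $q\in\C[t]/(Q)$. On $A^2$ they act by the matrices $\left(\begin{smallmatrix}1&qP\\pQ&1\end{smallmatrix}\right)$. By Lemma \ref{orbit}, $\mathcal V_\beta$ is the ring of functions on $K\backslash G(A)$, where $K$ is the connected group of matrices
$$
\begin{pmatrix}1&qP&0\\pQ&1&0\\ *&*&1\end{pmatrix}.
$$
Its Lie algebra is $\fa'(P,Q)/PQ\g[t]$.
\end{proof}

\begin{proposition}\label{prime}
We have $[\fa'(t^M,t^N)]=\Sigma^{M+N}$.
\end{proposition}
\begin{proof}
Clearly $\gr\fa'(P,Q)=\fa'(t^M,t^N)$. Suppose that $PQ$ has simple zeros different from $1$. Then $\fa'(P,Q)$ is defined by requiring the value at each zero to lie in a conjugate of $\n_+$. So $[\fa'(P,Q)]=\Sigma^{M+N}$.

By Lemma \ref{count3}, Corollary \ref{open} applies to $\beta_0=\beta(t^M,t^N)$. With Lemma \ref{model} and \eqref{aux}, it gives \eqref{need} for $\fa=\fa'(P,Q)$ and generic $P,Q$. Now use Lemma \ref{vacuum}.
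\end{proof}

\subsection{Arbitrary simple Lie algebras}
Now $\g$ is any simple Lie algebra, and $r$ is its rank.

\begin{proposition}\label{jump}
If $\g\ne\fsl_2,\fsl_3$, then $[\fa^{(1,1)}]\ne\Sigma^2$ for every $k\ge1$.
\end{proposition}
\begin{proof}
The coefficient of $\pi_0$ in $\Sigma^2$ is $|\Lambda_k|$. Write $\theta^\vee=\sum a_i^\vee\alpha_i^\vee$. Then $|\Lambda_k|$ counts the solutions of $\sum a_i^\vee\lambda_i\le k$ in non-negative integers. It equals $\binom{k+r}r$ in types $A$ and $C$, where all $a_i^\vee=1$, and is smaller in the other types. (We regard $B_2$ as $C_2$.)

The module $L_{k,0}/t^2\g[t]L_{k,0}$ is the quotient of $S(\g\otimes t)$ by an ideal generated in degree $k+1$. Therefore $L_{k,0}/\fa^{(1,1)}L_{k,0}$ agrees with $S(\h\otimes t)$ in degrees up to $k$, and has dimension at least $\binom{k+r}r$. This settles all types except $A$ and $C$.

In type $A_r$ with $r\ge3$ put $\omega=\omega_2$. In type $C_r$ with $r\ge2$ put $\omega=\omega_r$. Then $\pi_{k\omega}$ is a simple current, that is, multiplication by it permutes the basis $\{\pi_\lambda\}$ \cite[Chapter 16]{DMS}. So $\pi_{k\omega}\Sigma^2=\Sigma^2$, and the coefficient of $\pi_{k\omega}$ in $\Sigma^2$ is also $\binom{k+r}r$.

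On the other hand, $L_{k,k\omega}/\fa^{(1,1)}L_{k,k\omega}$ surjects onto $V_{k\omega}$. The dual of $V_{k\omega}$ is the degree $k$ part of the homogeneous coordinate ring of a Grassmannian, ordinary or Lagrangian. This variety has dimension $D=2(r-1)$ or $D=r(r+1)/2$, so $D>r$. By Noether normalization, $\dim V_{k\omega}\ge\binom{k+D}D>\binom{k+r}r$.
\end{proof}

\begin{theorem}\label{MAIN}
Let $\g$ be a simple Lie algebra and $k\ge1$.
\begin{enumerate}
\item If $\g=\fsl_2$ or $\fsl_3$, then $[\fa(P,Q)]=\Sigma^{\deg P+\deg Q}$ for all monic $P,Q$.
\item For every other $\g$ and all $M,N\ge1$, there is a weight $\lambda$ for which $\dim L_{k,\lambda}/\fa^{(M,N)}L_{k,\lambda}$ exceeds the coefficient of $\pi_\lambda$ in $\Sigma^{M+N}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{mult} we may take $P=t^M$, $Q=t^N$ with $M+N>0$. Conjugation by $\diag(1,t^{-N})$ or $\diag(1,1,t^{-N})$ carries $\fa^{(M,N)}$ onto $\fa(\diag(t^{M+N},1))$ or $\fa'(t^M,t^N)$, respectively. By Theorem \ref{SLN} and Proposition \ref{prime}, the image has class $\Sigma^{M+N}$.

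This conjugation lifts to an automorphism of the central extension of $\g[t,t^{-1}]$. The lift adds central terms only to $\h\otimes1$, so it adds none to $\fa^{(M,N)}$. It is a product of a diagram automorphism and an inner one, so it permutes the modules $L_{k,\lambda}$. Hence $[\fa^{(M,N)}]$ and $\Sigma^{M+N}$ have the same sum of coefficients. Since $[\fa^{(M,N)}]\ge\Sigma^{M+N}$ by Lemma \ref{deform}, they are equal.

(2) Take $P,Q$ each with simple zeros, and with $0$ as their only common zero. Lemma \ref{deform} and Theorem \ref{mult} give
$$
[\fa^{(M,N)}]-\Sigma^{M+N}\ge\bigl([\fa^{(1,1)}]-\Sigma^2\bigr)\Sigma^{M+N-2}\ge[\fa^{(1,1)}]-\Sigma^2\ge0.
$$
The last difference is nonzero by Proposition \ref{jump}.
\end{proof}

\section{Miscellaneous results}
In this section we record a consequence of Theorem \ref{SLN} and discuss the one-sided subalgebras $\fa^{(0,N)}$. Coinvariants of both kinds were considered for general $\g$ in \cite{FL}.

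\subsection{Congruence subalgebras}
The grading of $L_{k,\lambda}$ induces a filtration on $L_{k,\lambda}/P\g[t]L_{k,\lambda}$.

\begin{corollary}
Let $\g=\fsl_n$ and $\deg P=N$. The associated graded space of $L_{k,\lambda}/P\g[t]L_{k,\lambda}$ is isomorphic to $L_{k,\lambda}/t^N\g[t]L_{k,\lambda}$ as a graded $\g$-module. In particular, its character does not depend on the zeros of $P$.
\end{corollary}
\begin{proof}
The proof of Lemma \ref{deform} gives a surjection from the second space onto the first. Their dimensions agree by Theorem \ref{SLN}.
\end{proof}

By \cite{F}, these quotients are the Gaberdiel--Goddard spaces of systems of correlation functions. In type $A$ these spaces are therefore independent of the points as $\g$-modules, whether or not some points coincide.

\subsection{The case $MN=0$}
By symmetry it suffices to consider $\fa^{(0,N)}=\n_+[t]+t^N\g[t]$.

\begin{proposition}
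If $\g$ is not of type $A$ or $C$, then $[\fa^{(0,N)}]\ne\Sigma^N$ for all $k\ge1$ and $N\ge2$.
\end{proposition}
\begin{proof}
As in the proof of Theorem \ref{MAIN}(2), we may take $N=2$. Let $Q$ be quadratic with simple zeros. The $(\g\oplus\g)$-module $L_{k,0}/Q\g[t]L_{k,0}$ is generated by a vector invariant under the diagonal, so it is a sum of modules $V_\mu\otimes V_{\mu^*}$. Thus all weights of $L_{k,0}/\fa(1,Q)L_{k,0}$ have the form $-\mu-\mu^*$. In the types considered $\theta$ is a fundamental weight, so $-\theta$ is not of this form.

The degree one part of $L_{k,0}/\fa^{(0,2)}L_{k,0}$ is $\g/(\n_++[\n_+,\g])$, in which $-\theta$ does occur. The inequality of Lemma \ref{deform} holds for each weight separately, so it is strict here.
\end{proof}

The only cases in which we have not decided whether $[\fa^{(M,N)}]=\Sigma^{M+N}$ are thus $MN=0$, $M+N\ge2$, in types $A_r$ $(r\ge3)$ and $C_r$ $(r\ge2)$.

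\section{Appendix}
Here we prove the three lemmas quoted in Section 5.

\subsection{Dimension estimates}
The first is a special case of a theorem of Musta\c{t}\u{a} \cite{M}. We include a direct proof.

\begin{lemma}\label{det}
The $N$ equations $\det\alpha=0$ define a reduced and irreducible subscheme of codimension $N$ in $\Mat_n(\C[t]/(t^N))$. The matrices with Smith form $\diag(0,1,\dots,1)$ are dense in it.
\end{lemma}
\begin{proof}
The matrices with Smith form $\diag(t^{e_1},\dots,t^{e_n})$, where $N\ge e_1\ge\dots\ge e_n\ge0$, form an orbit of codimension $\sum_{i,j}\min(e_i,e_j)=\sum_i(2i-1)e_i$. Their determinant vanishes exactly when $\sum e_i\ge N$. The codimension is then at least $N$, with equality only for $(N,0,\dots,0)$. So the subscheme is an irreducible complete intersection. The differential of $\det$ is surjective on the dense orbit, so the subscheme is reduced.
\end{proof}

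For a nilpotent $\C[t]$-module $W$, let $c_i(W)$ be the number of Jordan blocks of size at least $i$. Let $\tau$ be another nilpotent module, and put $u_i=c_i(\tau)$. Then $\dim\Hom_{\C[t]}(W,\tau)=\sum_iu_ic_i(W)$. The automorphism group of $\tau$ acts freely on the surjections $W\to\tau$. Hence the submodules with quotient isomorphic to $\tau$ form a variety of dimension at most
\begin{equation}\label{quot}
\dim\Hom_{\C[t]}(W,\tau)-\sum_iu_i^2=\sum_iu_i\bigl(c_i(W)-u_i\bigr).
\end{equation}
If $W$ is generated by $p$ elements, this is at most $(p-1)\dim\tau$.

\begin{lemma}\label{countn}
The point $\beta_0=\beta(\bP_0)$ of Section \ref{secsln} satisfies the hypotheses of Corollary \ref{open}.
\end{lemma}
\begin{proof}
Put $p=n-1$. We have $B=\cN\times\Lambda$, where $\cN=\{X_1;\ X_1^N=0\}$ is the closure of the nilpotent class with $p$ blocks of size $N$. The operator $X$ is nilpotent on $B$. Closures of conjugacy classes of matrices are Cohen--Macaulay \cite{KP}. Write $c_i(W_1)=p+d_i$ for $1\le i\le N$, so that $\sum d_i=0$. The corresponding class has codimension $\sum d_i^2$ in $\cN$, which is at least two unless all $d_i$ vanish. This gives (C1).

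We use \eqref{fibre}, in which $W_2=t^NT$. For a submodule $W'$ of codimension $r$, let $W_1'$ be its projection to $W_1$ and let $W_2'=W'\cap W_2$. Their codimensions satisfy $r_1+r_2=r$.

Since $W_2$ is generated by $p$ elements, $W_2'$ depends on at most $(p-1)r_2$ parameters. By \eqref{quot}, the pairs $(X_1,W_1')$ with given $d_i$ and given quotient depend on at most
$$
\dim\cN+\sum_i\bigl(u_i(p+d_i-u_i)-d_i^2\bigr)\le\dim\cN+(p-1)r_1
$$
parameters. Here we used $u^2-ud+d^2\ge u$, which holds for all integers $d$ and $u\ge0$.

Fix $X_1,W_1',W_2'$. Then $W'/W_2'$ is the graph of a homomorphism $W_1'\to T/W_2'$. This homomorphism determines $W'$, and it determines $\iota$ up to an element of $\Hom_{\C[t]}(W_1/W_1',\bar T)$. Both $T/W_2'$ and $\bar T$ are generated by $n$ elements. So $(\iota,W')$ depends on at most $n\dim W_1'+nr_1=\dim\Lambda$ parameters. The total is at most $\dim B+(n-2)r$, which gives (C2).
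\end{proof}

\begin{lemma}\label{count3}
The point $\beta_0=\beta(t^M,t^N)$ of Section \ref{secsl3} satisfies the hypotheses of Corollary \ref{open}.
\end{lemma}
\begin{proof}
We use the classification of nilpotent self-adjoint operators on a symplectic space \cite{KR,O}. For such an operator $X_1$, the space $W_1$ is an orthogonal sum of modules $W(t^j)$. Thus $c_i(W_1)=2x_i$ with $\sum x_i=M$. The $Sp(W_1)$-orbit of $X_1$ is determined by the $x_i$. Its dimension is half that of the $GL(W_1)$-orbit, namely $2M^2-2\sum x_i^2$.

The self-adjoint operators form a space of dimension $2M^2-M$. The characteristic polynomial of each is the square of a monic polynomial of degree $M$, its Pfaffian polynomial. The cone $\cN_1$ of nilpotent ones is the fibre over $t^M$ of the map to Pfaffian polynomials. By the dimension formula, $\cN_1$ is an irreducible complete intersection, and the orbit of type $(x_i)$ has codimension $2\sum x_i(x_i-1)$ in it. The assignment $P\mapsto W(P)$ is a section of this map, so the fibre is smooth along its dense orbit. Hence it is reduced and Cohen--Macaulay. The same applies to $\cN_2$, for which we write $c_i(W_2)=2y_i$.

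The group $SL_2(\C[t]/(t^j))$ is transitive on the vectors of $W(t^j)$ not divisible by $t$. So $S=H\beta_0$ consists of the quadruples in which, for each nonzero $W_i$, the operator $X_i$ lies in the dense orbit and $v_i\notin X_iW_i$. Therefore $B=\cN_1\times W_1\times\cN_2\times W_2$, and (C1) holds.

Let $\beta\in B$. In each summand $W(t^j)$ of $W_1$ we may arrange that the component of $v_1$ has the form $(*,0)$. The symplectic map equal to $\diag(\ep,\ep^{-1})$ on every summand commutes with $X_1$ and multiplies $v_1$ by $\ep$. So $X_1\oplus X_2$ is a limit of conjugates of $X_\beta$. It follows that $X_\beta$ is nilpotent, and by semicontinuity
$$
\dim\Hom_{\C[t]}(W_\beta,\tau)\le\sum_iu_i(2x_i+2y_i).
$$

Fix $(x_i)$, $(y_i)$ and a module $\tau$ of dimension $r=\sum u_i\ge1$. By \eqref{quot}, the pairs $(\beta,W')$ of this type form a variety of dimension at most $\dim B+3r-\sum_if(u_i,x_i,y_i)$, where
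\begin{align*}
f(u,x,y)&=u^2+3u-2u(x+y)+2x(x-1)+2y(y-1)\\
&=\tfrac12(2x-u-1)^2+\tfrac12(2y-u-1)^2+u-1 .
\end{align*}
For even $u$ both squares are odd. Hence $f\ge0$ always, and $f\ge2$ for $u\ge2$. For $u\le1$ we have $f\ge2$ as soon as $x\ge2$ or $y\ge2$. So the bound required in (C2) holds unless $X_1$ and $X_2$ both lie in the dense orbits.

In the remaining case, the points $\beta\notin S$ have codimension at least two, which lowers the bound by two. For $\beta\in S$, the module $W_\beta$ is generated by two elements by Lemma \ref{model}. These pairs form a variety of dimension at most $\dim B+r\le\dim B+3r-2$.
\end{proof}

\begin{thebibliography}{FKLMM2}
\bibitem[BL]{BL} A. Beauville and Y. Laszlo, {\it Conformal blocks and generalized theta functions}, Comm. Math. Phys. {\bf 164} (1994), 385--419.

\bibitem[B]{B} G. Bobi\'nski, {\it Geometry and the zero sets of semi-invariants for homogeneous modules over canonical algebras}, arXiv:math/0603216.

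\bibitem[DMS]{DMS} P. Di Francesco, P. Mathieu and D. S\'en\'echal, {\it Conformal field theory}, Springer, New York, 1997.

\bibitem[F]{F} E. Feigin, {\it Systems of correlation functions, coinvariants and the Verlinde algebra}, arXiv:1003.2949.

\bibitem[FFL]{FFL} B. Feigin, E. Feigin and P. Littelmann, {\it Zhu's algebras, $C_2$-algebras and abelian radicals}, arXiv:0907.3962.

\bibitem[FJKLM]{FJKLM} B. Feigin, M. Jimbo, R. Kedem, S. Loktev and T. Miwa, {\it Spaces of coinvariants and fusion product I. From equivalence theorem to Kostka polynomials}, Duke Math. J. {\bf 125} (2004), 549--588. Numbering as in arXiv:math/0205324.

\bibitem[FKLMM1]{FKLMM1} B. Feigin, R. Kedem, S. Loktev, T. Miwa and E. Mukhin, {\it Combinatorics of the $\widehat{\fsl}_2$ spaces of coinvariants}, Transform. Groups {\bf 6} (2001), 25--52.

\bibitem[FKLMM2]{FKLMM2} B. Feigin, R. Kedem, S. Loktev, T. Miwa and E. Mukhin, {\it Combinatorics of the $\widehat{\fsl}_2$ spaces of coinvariants II}, arXiv:math/0009198.

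\bibitem[FL]{FL} B. Feigin and S. Loktev, {\it On generalized Kostka polynomials and quantum Verlinde rule}, arXiv:math/9812093.

\bibitem[GG]{GG} M. Gaberdiel and T. Gannon, {\it Zhu's algebra, the $C_2$ algebra, and twisted modules}, arXiv:0811.3892.

\bibitem[K]{K} V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KP]{KP} H. Kraft and C. Procesi, {\it Closures of conjugacy classes of matrices are normal}, Invent. Math. {\bf 53} (1979), 227--247.

\bibitem[KR]{KR} B. Kostant and S. Rallis, {\it Orbits and representations associated with symmetric spaces}, Amer. J. Math. {\bf 93} (1971), 753--809.

\bibitem[M]{M} M. Musta\c{t}\u{a}, {\it Jet schemes of locally complete intersection canonical singularities}, Invent. Math. {\bf 145} (2001), 397--424.

\bibitem[O]{O} T. Ohta, {\it The singularities of the closures of nilpotent orbits in certain symmetric pairs}, T\^ohoku Math. J. {\bf 38} (1986), 441--468.
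\end{thebibliography}
\end{document}
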